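\documentclass[12pt]{amsart}
\usepackage{amscd, amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{{\overline{M}}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cut}{\mathsf{c}}
\newcommand{\ver}{\mathsf{v}}

\title[Invariance of tautological equations]
{Invariance of tautological equations:\\ a proof by induction on edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Y.-P.~Lee's Invariance Theorem, which says
that the graph operators $\rr_l$ descend to the tautological rings.
The theorem is deduced, in Chow groups and in cohomology, from one commutation
relation between push-forward and pull-back along the morphism that glues two
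marked points.
Neither Gromov--Witten theory nor the intersection formula for boundary strata
is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction} \label{s:0}

In \cite{ypL1}, Lee defined operators $\rr_l$, $l \ge 1$, on decorated stable
graphs, and conjectured that they send tautological equations to tautological
equations. In other words, they should induce linear maps
\begin{equation} \label{e:rl}
 \rr_l: R^{k}(\Mbar^{\bullet}_{g,n}) \to R^{k+l-1}(\Mbar^{\bullet}_{g-1,n+2}),
\end{equation}
where $\bullet$ indicates that the curves need not be connected and
$g = 1-\chi(\mathcal{O}_C)$.
This is the \emph{Invariance Theorem} of \cite{ypL2}
(Theorem~\ref{t:inv} below).
Lee's original proof uses Givental's quantization formalism, Teleman's
classification \cite{cT}, and estimates for the $R$-matrix of $\mathbb{P}^1$.

A much shorter proof was found by Faber, Shadrin and Zvonkine
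\cite[Section~3]{FSZ}, and independently by Pandharipande and Lee
(see \cite[Section~5.2]{ypL3}). It is the simplest earlier proof that we know.
These authors discovered that $\rr_l$ is the pull-back to the boundary times a
polynomial in two $\psi$-classes, and that the edge-cutting terms come from the
normal bundle.
\emph{This interpretation is theirs, and we keep it.}
What we simplify is its verification.

The argument of \cite{FSZ} intersects an arbitrary decorated stratum with the
boundary. The rule for such intersections is established by Graber and
Pandharipande \cite[Appendix~A]{GP} in three steps. Each stratum is described as
a stack of curves with a graph structure; the fiber product of two strata is
decomposed according to the isomorphism classes of generic graphs carrying two
such structures; and the excess bundle is computed on each piece.
If that rule is taken for granted, the argument of \cite{FSZ} is already short.
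Our point is that it can be dispensed with.

Once disconnected curves are allowed, every graph with an edge is obtained from
a graph with fewer edges by joining two legs. It is then enough to commute the
pull-back past \emph{one} gluing morphism $\nu$, and this is done by the relation
\[
 \nu_{ij}^* \, \nu_{ab*} \, \alpha - \nu_{ab*} \, \nu_{ij}^* \, \alpha
 = -(\psi_i+\psi_j)(\alpha^{ij}+\alpha^{ji}).
\]
The relation holds for every class $\alpha$ and involves no graphs.
It expresses the fact that a node of a glued curve is either an old node or the
one just created.
The three steps above are thereby replaced by a single computation with a
divisor. No stratum of higher codimension is intersected with anything, and no
graph structures or automorphisms are counted.

The ingredients have precedents.
The relation is an algebraic instance of the double point formula for
immersions \cite{rH}, and its case $\alpha=1$ on the irreducible boundary divisor
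appears in \cite{GP} as an example of the general rule.
Building graphs one edge at a time is the viewpoint of modular operads \cite{GK}.
The dual theorem, that Givental's action preserves the one-node axioms of a
cohomological field theory, is due to Kazarian and Teleman
(see \cite[Section~3.1]{sS} and \cite{cT}).

Section~\ref{s:1} recalls the definitions and the standard facts that we use.
The commutation relation is proved in Section~\ref{s:2}, and the Invariance
Theorem in Section~\ref{s:3}.

\section{Moduli of curves and the invariance operators} \label{s:1}

\subsection{Preliminaries on gluing morphisms} \label{s:1.1}

We work over $\CC$, and all Chow and cohomology groups have coefficients in $\QQ$.
For a finite set $S$, let $\Mbar_{g,S}$ be the stack of connected stable curves
of genus $g$ with markings labeled by $S$.
Let $\Mbar^{\bullet}_{g,S}$ be the stack of possibly disconnected ones.
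It is a finite disjoint union of products of the former stacks, each product
being divided by the permutations of its unmarked factors of equal genus.
So it is a smooth proper Deligne--Mumford stack of pure dimension $3g-3+|S|$.
We usually suppress the genus, and write $Sij$ for $S \amalg \{i,j\}$.
Gluing the markings $i$ and $j$ raises the genus by one and defines
\[
 \nu_{ij}: \Mbar^{\bullet}_{Sij} \to \Mbar^{\bullet}_{S}.
\]

For a family of nodal curves $C \to T$, let $B(C)$ be the space of pairs
consisting of a node of a fiber and one of the two branches at that node.
It is an \'etale double cover of the singular subscheme of $C \to T$, which is
given by $x=y=0$ in a local model $xy=t$.
We use three textbook facts; see \cite[Section~3]{fK},
\cite[Chapters X, XII, XIII]{ACG} and \cite[Section~1]{AC}.

\begin{enumerate}
\item[(i)] Gluing is inverse to cutting a curve at a node, with the label $i$
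placed on a chosen branch and $j$ on the other.
That is, the base change of $\nu_{ij}$ along the morphism
$T \to \Mbar^{\bullet}_S$ defined by a family $C$ is $B(C) \to T$.

\item[(ii)] The morphism $\nu_{ij}$ is representable, finite and unramified.
Its normal bundle is the tensor product of the tangent lines at $i$ and $j$,
with first Chern class $-\psi_i-\psi_j$.

\item[(iii)] Under the gluing of two connected curves, or of two points of one
connected curve, $\psi_s$ pulls back to $\psi_s$, and $\kappa_m$ pulls back to
the sum of the classes $\kappa_m$ of the factors.
Here $\kappa_m$ is the push-forward of $\psi^{m+1}$ at an extra marking.
\end{enumerate}
Facts (i) and (ii) concern a neighborhood of the node, and connectedness plays
no role in them.

\subsection{Decorated graphs and the operators $\rr_l$} \label{s:1.2}

A \emph{decorated graph} $\Gamma$ is a possibly disconnected stable graph with a
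power of $\psi$ on each half-edge (legs included) and a monomial in the
$\kappa$-classes on each vertex.
Let $G_S$ be the $\QQ$-vector space with basis the decorated graphs whose legs
are labeled by $S$.
Write $g_v$ for the genus of a vertex $v$ and $H_v$ for its set of half-edges.
The decorations define a class $\theta_\Gamma$ on
$\Mbar_\Gamma := \prod_v \Mbar_{g_v,H_v}$, and gluing along the edges defines a
finite morphism $\xi_\Gamma : \Mbar_\Gamma \to \Mbar^{\bullet}_S$. Set
\[
 [\Gamma] := \xi_{\Gamma *} \theta_\Gamma .
\]
As in \cite{ypL1}, there is no automorphism factor.
The group $R^k(\Mbar^{\bullet}_{g,n})$ is the span of the classes $[\Gamma]$
of genus $g$ and codimension $k$, either in the Chow group or in cohomology.
A \emph{tautological equation} is an element $E \in G_S$ with $[E]=0$.

For a leg $s$, let $\psi_s \Gamma$ be $\Gamma$ with the power of $\psi$ at $s$
raised by one. For two legs $a,b$, let $\nu_{ab}\Gamma$ be $\Gamma$ with $a$ and
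$b$ joined into an edge, the decorations being kept.
The projection formula and the functoriality of push-forward give
\begin{equation} \label{e:formal}
 [\psi_s \Gamma] = \psi_s [\Gamma], \qquad
 [\nu_{ab}\Gamma] = \nu_{ab*}[\Gamma].
\end{equation}

Lee's three operations produce graphs with two new legs $i$ and $j$.
\begin{itemize}
\item \emph{Cutting edges.} Choose an edge and turn its halves into legs,
labeled $i$ and $j$ in either order.
\item \emph{Genus reduction.} Choose a vertex of positive genus, lower its genus
by one, and attach $i$ and $j$ to it.
\item \emph{Splitting vertices.} Replace a vertex by two vertices, the first
carrying $i$ and the second carrying $j$. Share out between them the genus, the
half-edges, and the individual factors of the $\kappa$-monomial, so that both
are stable.
\end{itemize}
Old half-edges keep their powers of $\psi$.
Let $\cut\Gamma$ be the sum over all choices in the first operation, and
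$\ver\Gamma$ the sum over all choices in the other two.
The operator $\rr_l : G_S \to G_{Sij}$ is\footnote{These are the signs of the
displayed formulas in \cite[Section~3.1]{ypL1}. The verbal description in
Section~1.2 of the arXiv version has $(-1)^l$ in place of $(-1)^{l-1}$.
That is a misprint, as the example in Section~\ref{s:3.2} confirms.}
\[
 \rr_l := \frac12 \big( \psi_i^l + (-1)^{l-1}\psi_j^l \big) \cut
  - \frac12 \rho_l \, \ver,
 \qquad
 \rho_l := \sum_{m=0}^{l-1} (-1)^m \psi_i^{l-1-m} \psi_j^m .
\]
Since $(\psi_i+\psi_j)\rho_l = \psi_i^l + (-1)^{l-1}\psi_j^l$, it factors,
as in \cite{FSZ}:
\begin{equation} \label{e:factor}
 \rr_l = -\frac12 \rho_l \, D, \qquad D := \ver - (\psi_i+\psi_j)\,\cut .
\end{equation}

\section{The commutation relation} \label{s:2}

\subsection{Preliminaries on pull-backs} \label{s:2.1}

Let $X$, $Y$, $T$ be smooth proper Deligne--Mumford stacks of pure dimension.
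Consider a fiber square
\[
\begin{CD}
 F @>{q}>> T \\
 @V{p}VV @VV{u}V \\
 X @>{f}>> Y
\end{CD}
\]
in which $f$ and $u$ are representable and finite, and $f$ is unramified with
normal bundle $N$ of rank one.

We need the definition of the Gysin map $f^! : A_*(T) \to A_{*-1}(F)$ and one
of its properties; see \cite[Section~6.2]{wF}, and \cite[Section~3]{aV} for stacks.
For an integral closed substack $V \subset T$, the normal cone of
$q^{-1}V \to V$ is a closed subcone of $p^*N$, and $f^![V]$ is its intersection
with the zero section. The property is compatibility with proper push-forward:
\begin{equation} \label{e:push}
 f^* u_* \alpha = p_* f^! \alpha .
\end{equation}

\begin{lemma} \label{l:1}
Let $W \subset F$ be open and closed, with projections $p_W$ and $q_W$,
and let $\alpha \in A^*(T)$. The contribution of $W$ to \eqref{e:push} is
\begin{enumerate}
\item[(a)] $p_{W*} q_W^* \alpha$, if $W$ is smooth of dimension $\dim T - 1$;
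\item[(b)] $c_1(N) \, p_{W*} q_W^* \alpha$, if $q_W$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\alpha = [V]$.
In case (a), $q_W$ is an unramified morphism of smooth stacks.
Its normal bundle is a line subbundle of $p_W^*N$, hence equals $p_W^*N$.
So the definition of $f^![V]$ over $W$ is the definition of $q_W^*[V]$.
In case (b), the normal cone is the zero section over $q_W^{-1}V$.
Its intersection with the zero section is $c_1(p_W^*N)\, q_W^*[V]$, and the
projection formula applies.
\end{proof}

\subsection{Commuting two gluing morphisms} \label{s:2.2}

If $\alpha$ is a class or a graph with markings $Sab$, let $\alpha^{ij}$ be the
result of renaming $(a,b)$ as $(i,j)$, and $\alpha^{ji}$ the result of renaming
$(a,b)$ as $(j,i)$.

\begin{proposition} \label{p:1}
For every $\alpha \in A^*(\Mbar^{\bullet}_{Sab})$,
\begin{equation} \label{e:comm}
 \nu_{ij}^* \, \nu_{ab*} \, \alpha
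 = \nu_{ab*} \, \nu_{ij}^* \, \alpha
  - (\psi_i+\psi_j)(\alpha^{ij}+\alpha^{ji})
\end{equation}
in $A^*(\Mbar^{\bullet}_{Sij})$.
\end{proposition}

\begin{proof}
Take $f=\nu_{ij}$, $u=\nu_{ab}$ and $T = \Mbar^{\bullet}_{Sab}$.
Let $C'$ be the universal curve over $T$, and let $C$ be obtained from it by
gluing the sections $a$ and $b$. By (i), $F = B(C)$.

Near the new node, $C$ has the local model $xy=0$. Its singular subscheme there
is a section over $T$, and the two branches along this section are named $a$
and $b$. Away from the new node, $C$ is the complement of $a$ and $b$ in $C'$,
which contains all the nodes of $C'$. Therefore
\[
 F = B(C') \amalg T \amalg T .
\]

By (i) again, $B(C') = \Mbar^{\bullet}_{Sabij}$, which is smooth of dimension
$\dim T - 1$. On this piece $q$ glues $i$ to $j$, and $p$ glues $a$ to $b$.
By Lemma~\ref{l:1}(a), it contributes $\nu_{ab*}\nu_{ij}^*\alpha$.
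On the two copies of $T$, the map $q$ is the identity, and $p$ renames $(a,b)$
as $(i,j)$ and as $(j,i)$ respectively.
By Lemma~\ref{l:1}(b) and (ii), they contribute
$-(\psi_i+\psi_j)(\alpha^{ij}+\alpha^{ji})$.
\end{proof}

\section{Invariance of tautological equations} \label{s:3}

\subsection{Proof of Invariance Theorem} \label{s:3.1}

\begin{theorem} \label{t:inv} \emph{(Invariance Theorem)}
For every $E \in G_S$ and every $l \ge 1$,
\begin{equation} \label{e:main}
 [\rr_l E] = -\frac12 \rho_l \, \nu_{ij}^* [E],
\end{equation}
both in Chow groups and in cohomology.
In particular, $[E]=0$ implies $[\rr_l E]=0$, and the maps \eqref{e:rl} are
well-defined in either theory, for all $g$, $n$, $k$ and $l$.
\end{theorem}

\begin{proof}
The cycle map commutes with products and pull-backs, so \eqref{e:main} in
cohomology follows from \eqref{e:main} in Chow groups.
By \eqref{e:formal} and \eqref{e:factor}, it is enough to show that
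\begin{equation} \label{e:D}
 [D\Gamma] = \nu_{ij}^*[\Gamma]
\end{equation}
for each decorated graph $\Gamma$.
We use induction on the number of edges, for all $S$ at once.

\emph{Suppose that $\Gamma$ has no edge}, so that $D\Gamma = \ver\Gamma$.
Take $f = \nu_{ij}$ and $u = \xi_\Gamma$ in Section~\ref{s:2.1}.
The family over $\Mbar_\Gamma$ is a disjoint union of families $C_v$ of
connected curves, so $F = \coprod_v B(C_v)$.
Cutting a fiber of $C_v$ at a node gives either one connected curve of genus
$g_v-1$, or two connected curves sharing out $g_v$ and $H_v$.
In the second case the two curves are ordered, because one carries $i$ and the
other carries $j$.
Thus, by (i), $F$ has one component $\Mbar_{\Gamma'}$ for each genus reduction
and each vertex splitting $\Gamma'$ of the undecorated graph.
On this component $p = \xi_{\Gamma'}$, the map $q$ glues $i$ to $j$, and
Lemma~\ref{l:1}(a) applies. Hence
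\[
 \nu_{ij}^*[\Gamma] = \sum_{\Gamma'} \xi_{\Gamma' *} \, q^* \theta_\Gamma .
\]
By (iii), $q^*$ keeps all decorations, except that each factor $\kappa_m$ at a
split vertex becomes the sum of the classes $\kappa_m$ of the two new vertices.
Expanding the product shares out these factors in all possible ways.
The right side is therefore $[\ver\Gamma]$.

\emph{Suppose that $\Gamma$ has an edge.}
Write $\Gamma = \nu_{ab}\Gamma_0$, where $\Gamma_0 \in G_{Sab}$ has one edge
fewer. The operations at a vertex do not depend on whether $a$ and $b$ are
joined, so $\ver\Gamma = \nu_{ab}\ver\Gamma_0$.
An edge of $\Gamma$ is either an edge of $\Gamma_0$ or the edge $ab$, so
$\cut\Gamma = \nu_{ab}\cut\Gamma_0 + \Gamma_0^{ij} + \Gamma_0^{ji}$.
Together these give
\[
 D\Gamma = \nu_{ab} D\Gamma_0 - (\psi_i+\psi_j)(\Gamma_0^{ij}+\Gamma_0^{ji}).
\]
Put $\alpha = [\Gamma_0]$. By \eqref{e:formal}, the induction hypothesis and
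Proposition~\ref{p:1},
\[
 [D\Gamma]
 = \nu_{ab*}\,\nu_{ij}^*\,\alpha - (\psi_i+\psi_j)(\alpha^{ij}+\alpha^{ji})
 = \nu_{ij}^*\,\nu_{ab*}\,\alpha
 = \nu_{ij}^*[\Gamma].
\]
This proves \eqref{e:D}. Finally, $\rho_l$ has degree $l-1$, which gives the
shift of codimension in \eqref{e:rl}.
\end{proof}

\begin{remark*}
If the graphs in $E$ are connected, then $[\rr_l E]$ lives on $\Mbar_{g-1,n+2}$
and on products of two moduli stacks of connected curves.
Its vanishing on a product is meant, as in \eqref{e:rl}, in the Chow or
cohomology group of that product.
In cohomology, the K\"unneth formula shows further that this vanishing follows
from tautological equations on the two factors.
\end{remark*}

\subsection{An example} \label{s:3.2}

The following check of the signs and normalizations is not part of the proof.
On $\Mbar_{1,2}$ one has the tautological equation
\[
 E = \Gamma_1 - \tfrac{1}{24}\Gamma_2 - \Gamma_3 .
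\]
Here $\Gamma_1$ is a genus one vertex decorated with $\psi_1$, the graph
$\Gamma_2$ is a genus zero vertex with a loop, and $\Gamma_3$ joins a genus one
vertex to a genus zero vertex carrying both legs.
Up to exchanging $i$ and $j$, the class $[DE]$ lives on two one-dimensional
stacks, and the degrees are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc|c}
 & D\Gamma_1 & D\Gamma_2 & D\Gamma_3 & DE \\ \hline
 \Mbar_{0,\{1,2,i,j\}} & 1 & 4-4 & 1 & 0 \\
 \Mbar_{0,\{1,2,i\}} \times \Mbar_{1,\{j\}} & 0 & 1 & -\frac{1}{24} & 0
\end{array}
\]
The entry $4-4$ comes from four splittings and two cuts, each cut having degree
$-2$. The entry $-\frac{1}{24}$ is the degree of $-\psi_j$.
With the opposite sign on $\psi_j$, the second row would not give zero.

\end{document}
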